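\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\wO}{\widetilde O}
\newcommand{\oX}{\overline X}
\newcommand{\oP}{\overline P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

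\title[Top weight cohomology of moduli of K3 surfaces]
{Hyperbolic lattices and the top weight cohomology of moduli of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 11F75, 20F55}

\begin{document}

\begin{abstract}
  We express the top weight cohomology of the moduli space of K3
  surfaces of degree $2d$, for squarefree $d$, through the automorphism
  group of the mirror K3 surface. We prove that it vanishes outside of
  the degrees $28,29,30,32,34$, and find its asymptotic dimension in the
  degrees $28,30,32,34$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The hyperbolic lattice $N_d=U\oplus E_8^2\oplus\la-2d\ra$ plays two roles
for K3 surfaces.

\smallskip
(1) It is attached to a $0$-cusp of the $19$-dimensional moduli space
$F_{2d}$ of quasipolarized K3 surfaces of degree $2d$. Its positive cone
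carries the fans which define the toroidal compactifications, and the
semifans which define the stable pair compactifications \cite{AE}.

(2) It is the Picard lattice of a very general surface $Y$ in the mirror
family \cite{Dol}, and so it determines the group $\Aut Y$.

\smallskip
When a hyperbolic lattice is reflective, both sides can be read off a
finite Coxeter diagram. Alexeev \cite{Ale} computes such diagrams for
many $2$-elementary lattices, and asks what their symmetries say about
degenerations. But reflective lattices are finite in number up to scaling
(see \cite{KS} for tables). For all large $d$ the diagram of $N_d$ and its
group of symmetries are infinite.

In this paper we show that the homology of this group of symmetries gives
an invariant of $F_{2d}$ itself, its cohomology of top weight, and that it
can be described for all squarefree $d$ at once, without knowing the
diagram. Put
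\[
  t_i(d)=\dim\Gr^W_{38}H^i(F_{2d},\bQ),\qquad
  \mu_n(d)=\prod_{k=1}^n\frac{|B_{2k}|}{4k}\cdot d^n\prod_{p\mid d}(1+p^{-n}),
\]
where $B_{2k}$ are the Bernoulli numbers.

\begin{theorem}\label{thm:vanishing}
  If $d$ is squarefree then $t_i(d)=0$ unless $i\in\{28,29,30,32,34\}$.
\end{theorem}

\begin{theorem}\label{thm:growth}
  Let $d\to\infty$ through squarefree integers. Then
  \begin{enumerate}
  \item $t_{28}(d)\sim\mu_9(d)$ and $t_{29}(d)=o(d^9)$;
  \item $t_{30}(d)\sim 12376\,\mu_8(d)$, \ $t_{32}(d)\sim 2380\,\mu_8(d)$,
    \ $t_{34}(d)\sim 136\,\mu_8(d)$.
  \end{enumerate}
  For arbitrary $d\to\infty$ one has $t_{28}(d)\ge(1+o(1))\mu_9(d)$.
\end{theorem}

We do not determine the order of growth of $t_{29}$. The reflective case
is at the opposite extreme. The terms in the next statement are defined in
Section~\ref{sec:notation}.

\begin{theorem}\label{thm:reflective}
  Let $F$ be an orthogonal modular variety of dimension $n\ge5$ all of
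  whose $0$-cusps are reflective. Then $\Gr^W_{2n}H^i(F,\bQ)$ is zero for
  $i\ne 2n-2$, and for $i=2n-2$ it is the first homology of the graph of
  cusps.
\end{theorem}

On the mirror side we get the following description of an infinite series
of automorphism groups. All homology is rational.

\begin{theorem}\label{thm:mirror}
  Let $d$ be squarefree and let $Y$ be a complex K3 surface with Picard
  lattice $N_d$. Let $f$ run over the elliptic fibrations of $Y$ modulo
  $\Aut Y$, and consider the maps
  $\rho_k\colon\bigoplus_f H_k(\Aut(Y,f))\to H_k(\Aut Y)$.
  \begin{enumerate}
  \item For $k\ge2$ there is an exact sequence
    \[
      0\to\coker\rho_k\to\Gr^W_{38}H^{37-k}(F_{2d},\bQ)\to\ker\rho_{k-1}\to0 .
    \]
  \item $\rho_k$ is surjective for $k\le7$ and bijective for $k\ge10$.
  \item $H_k(\Aut Y)=0$ for odd $k\ne9$, and
    $\dim H_9(\Aut Y)\sim\mu_9(d)$.
  \end{enumerate}
\end{theorem}

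Top weight cohomology was studied by Chan, Galatius and Payne \cite{CGP}
for $M_g$, and in \cite{BBCMMW} for $A_g$. Its relation to the fans of a
toroidal compactification is known for all locally symmetric varieties,
see \cite{ABBCV, OO}, and we claim no novelty for
Proposition~\ref{prop:complex}. For K3 surfaces, the cohomology of $F_2$
was studied by Kirwan and Lee \cite{KL}, and that of $F_{2d}$ in low
degrees in \cite{BLMM}.

The passage from Arthur parameters to theta lifts in
Section~\ref{sec:harmonic} is the method of Bergeron, Millson and
M\oe glin \cite{BMM}. For arbitrary level it reaches about a third of the
dimension. The new points are that for the groups attached to $F_{2d}$ it
can be pushed to all degrees but the middle one, and that the resulting
theta lifts can then be excluded in all these degrees but one.

\begin{remark}
  Theorems~\ref{thm:vanishing}, \ref{thm:growth}(2) and
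  \ref{thm:mirror}(2,3) use Ta\"ibi's extension \cite{Tai} of Arthur's
  classification \cite{Art}. They inherit its dependence on the
  stabilization of the twisted trace formula, including the twisted
  weighted fundamental lemma. The other statements do not use it.
\end{remark}

Section~\ref{sec:notation} sets up the notation.
Section~\ref{sec:boundary} treats the boundary complex and the reflective
case, including the period space of double EPW sextics.
Sections~\ref{sec:middle} and~\ref{sec:harmonic} contain the proofs of
Theorems~\ref{thm:vanishing} and~\ref{thm:growth}, and
Section~\ref{sec:aut} that of Theorem~\ref{thm:mirror}.

\section{Definitions and notations}\label{sec:notation}

All lattices are even, root lattices are negative definite, and
hyperbolic means signature $(1,r-1)$. For a lattice $L$ we write
$A_L=L^*/L$, $L_p=L\otimes\bZ_p$ and $\widehat L=\prod_pL_p$. The subgroup
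of $O(L)$ acting trivially on $A_L$ is $\wO(L)$, and similarly for $L_p$
and $\widehat L$. For hyperbolic $L$, the hyperbolic space $\cH(L)$ is the
set of positive lines in $L_\bR$. Cohomology has rational coefficients,
extended to $\mathbb C$ when we use harmonic forms. Implied constants do
not depend on $d$.

Let $T$ have signature $(2,n)$, $n\ge5$, and let $G\subset O^+(T)$ be a
subgroup of finite index containing $-1$. The quotient $F$ of the period
domain by $G$ is an \emph{orthogonal modular variety}. Its $0$-cusps and
$1$-cusps are the $G$-orbits of primitive isotropic vectors $e$ and of
primitive isotropic planes $J$. For a $0$-cusp, let $\Gamma_e$ be the image
of the stabilizer of $e$ in $O^+(e^\perp/e)$, and let
$X_e=\Gamma_e\backslash\cH(e^\perp/e)$. Let $\oX_e$ be obtained by adding
one point for each cusp of $X_e$. Each such point comes from a plane
$J\ni e$ and so defines a $1$-cusp of $F$.

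\begin{definition}
  The \emph{boundary complex} $\Delta$ is obtained from
  $\bigsqcup_e\oX_e$ by identifying the added points which define the
  same $1$-cusp. The \emph{graph of cusps} has the cusps of $F$ as
  vertices, and an edge from $e$ to $J$ for each added point of $\oX_e$
  defining $J$. A $0$-cusp is \emph{reflective} if the reflections in
  $\Gamma_e$ generate a subgroup of finite index.
\end{definition}

Both $\Delta$ and the graph are connected, since the Tits building is.

Now put $K_d=E_8^2\oplus\la-2d\ra$, $N=N_d=U\oplus K_d$ and
$T=U\oplus N$. Then $F_{2d}$ corresponds to $G=\pm\wO^+(T)$. For $e$ in
the first summand of $T$, the group $\Gamma_e$ consists of the elements of
$O^+(N)$ acting on $A_N$ by $\pm1$. So $X_e$ is the $18$-dimensional
orbifold
\[
  X=X_d=\wO(N)\backslash\cH(N)
  =O(V)(\bQ)\backslash O(V)(\bA)\big/\big(O(18)\times O(1)\big)\,\wO(\widehat N),
\]
where $V=N_\bQ$. The last equality holds because $N$ is alone in its genus
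and $O(N)\to O(A_N)$ is onto \cite{Nik}. We write $\partial X$ for the
union of the cross sections of the cusps, so that
$H^k_c(X)=H^k(X,\partial X)$.

Let $V'=K_d\otimes\bQ$ and
$\cK_d=O(V')(\bQ)\backslash O(V')(\bA_f)/\wO(\widehat K_d)$. This is the set
of classes of lattices $K$ in the genus of $K_d$ with an isometry
$A_K\simeq A_{K_d}$. Siegel's mass formula (see \cite{Kit}) and the
Gauss--Bonnet formula give
\begin{equation}\label{eq:mass}
  \sum_{K\in\cK_d}\frac1{|\wO(K)|}=\mu_8(d),\qquad
  \chi_{\rm orb}\big(\wO(N)\big)=-\mu_9(d).
\end{equation}

Suppose that $d$ is squarefree. Then $A_N$ has no nonzero isotropic
elements, so every primitive isotropic vector of $N$ lies in a summand
$U$. Hence the cusps of $X$ are indexed by $\cK_d$, and the cross section
at $K$ is $K_\bR/(K\rtimes\pm\wO(K))$. Therefore
\begin{equation}\label{eq:boundary}
  H^j(\partial X)=0\ \text{ for odd } j,\qquad
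  H^j(\partial X)=M_j:=\bigoplus_{K\in\cK_d}(\Lambda^jK_\bQ)^{\wO(K)}
  \ \text{ for even } j.
\end{equation}
Here $M_j$ is the space of automorphic forms on the definite group $O(V')$
of weight $\Lambda^j$ and level $\wO(\widehat K_d)$.

\section{Boundary complexes and Coxeter diagrams}\label{sec:boundary}

\begin{proposition}\label{prop:complex}
  One has $\Gr^W_{2n}H^{2n-1-k}(F)\simeq\widetilde H_k(\Delta)$. For $k\ge2$
  this space is dual to $\bigoplus_eH^k_c(X_e)$.
\end{proposition}

\begin{proof}
  Choose a neat normal subgroup $G'\subset G$ of finite index. Choose
  $G$-admissible fans defining a smooth projective compactification of
  the corresponding cover $F'$, with simple normal crossing boundary
  \cite{AMRT}. The boundary strata correspond to the $G'$-orbits of
  nonzero cones. The fan at $e$ is supported on the union of the positive
  cone of $e^\perp/e$ and its rational isotropic rays, and the rays $J/e$
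  with the same $J$ give the same divisor. So the dual complex of the
  boundary is the complex $\Delta'$ defined as above for $G'$.

  By Deligne's construction of the weight filtration,
  $W_0H_c^{k+1}(F')=\widetilde H^k(\Delta')$. Take the invariants of
  $G/G'$ and apply Poincar\'e duality on the orbifold $F$. The last claim
  holds because $\Delta\setminus\bigsqcup X_e$ is finite.
\end{proof}

Suppose that $T$ contains $U^2$, that $A_T$ has no nonzero isotropic
elements, and that $G=\pm\wO^+(T)$. By Eichler's criterion there is one
$0$-cusp. Every $J$ lies in a summand $U^2$, so its stabilizer induces
$\SL(J)$ and is transitive on the primitive vectors of $J$. Thus no points
get identified, and $\Delta=\oX_e$. In particular, for squarefree $d$,
\begin{equation}\label{eq:t}
  t_{37-k}(d)=\dim H^k_c(X)\ \ (k\ge2),\qquad
  t_{36}(d)\le\dim H^1(X),\qquad t_{37}(d)=t_{38}(d)=0.
\end{equation}

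\begin{proof}[Proof of Thm.~\ref{thm:reflective}]
  Write $\Gamma_e=W\rtimes S$, where $W$ is generated by the reflections
  and $S$ is the stabilizer of a chamber $P$. Then $\oX_e=\oP/S$, where
  $\oP$ is a convex polytope in the Klein model. The finite group $S$
  fixes an interior point, so $\oX_e$ is contractible. Hence $\Delta$ is
  homotopy equivalent to the graph of cusps.
\end{proof}

\subsection*{Degrees $2$ and $4$, and cubic fourfolds}
The lattices $N_1$, $N_2$ and $U\oplus E_8^2\oplus A_2$ are reflective
\cite{Ale, VK, Vin}. In each case $O(A_T)=\{\pm1\}$, so $\Gamma_e$ is the
full group $O^+$, and $\Delta=\oX_e$ is contractible. So $F_2$, $F_4$ and
the period space of cubic fourfolds have no cohomology of top weight.

\subsection*{Double EPW sextics}
Here $T=U^2\oplus E_8^2\oplus\la-2\ra^2$ and $G=\wO^+(T)$. The lattice
$e^\perp/e$ is the reflective lattice $(20,2,1)$. Its diagram has symmetry
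group $S_5$, which permutes five $(-4)$-roots, pairwise joined by bold
edges \cite{VK, Ale}. The group $\Gamma_e$ is the kernel of a character
$\epsilon$ which is $-1$ on the $(-4)$-reflections and $1$ on the
$(-2)$-reflections.

Let $Q\subset\oP$ be the union of the five corresponding closed facets.
Then $\oX_e$ is the quotient by $S_5$ of the double of $\oP$ along $Q$, so
$\widetilde H^k(\oX_e)=(H^k(\oP,Q)\otimes\epsilon)^{S_5}$. The facets meet
pairwise in ideal vertices and no three of them meet. So $Q$ is homotopy
equivalent to the complete graph on five vertices. The only nonzero group
is $H^2(\oP,Q)=H^1(Q)$, which is the irreducible $6$-dimensional
representation of $S_5$. Hence the top weight cohomology of this period
space vanishes too, this time because of the symmetries of the diagram.

\section{Short vectors and the middle degree}\label{sec:middle}

In this section $d$ is arbitrary. A point $z\in\cH(N)$ defines a Euclidean
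norm $|\cdot|_z$ on $N_\bR$, by changing the sign of the form on $z^\perp$.
On $K\in\cK_d$ we use the norm $\sqrt{-x^2}$.

\begin{lemma}\label{lem:short}
  Let $L$ be $N$ or $K$, with such a norm. If there is a nonzero
  homomorphism $\phi\colon L^*\to L$ of operator norm at most $C$, then
  $L$ has a nonzero vector of length $O(\sqrt C)$.
\end{lemma}

\begin{proof}
  Regard $\phi$ as an element of $L\otimes L$, of rank $s\ge1$. Then
  $\Lambda^s\phi=c\,u\otimes u'$, where $c\ne0$ is an integer and
  $u,u'\in\Lambda^sL$ are primitive and decomposable. One of $u,u'$ has
  length $O(C^{s/2})$. This length is the covolume of a sublattice of rank
  $s$, and Minkowski's theorem applies.
\end{proof}

\begin{lemma}\label{lem:mean}
  \begin{enumerate}
  \item The number of $K\in\cK_d$ with a nonzero vector of length at most
    $R$ is $O(R^{17}d^{-1/2}\mu_8(d))$.
  \item For fixed $R$, the points $z\in X$ such that $|x|_z\le R$ for some
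    nonzero $x\in N$ make up a proportion $O(d^{-1/2})$ of the volume.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Siegel's formula, in the form of \cite{Wei}, the mean number of such
  vectors is $(2d)^{-1/2}\sum_m\mathfrak S(m)I_R(m)$. Here
  $\mathfrak S(m)$ is the product of the $p$-adic densities of the equation
  $x^2=2m$, and $I_R(m)$ is its real density in the ball of radius $R$.
  The latter does not depend on $d$, and is zero for $2|m|>R^2$. In case
  (1), $\sum_mI_R(m)=O(R^{17})$. Both $K_p$ and $N_p$ have a summand $U^8$,
  so the $p$-adic density is $1+O(p^{-7})$ and $\mathfrak S(m)=O(1)$.
  In case (1) the mean is taken with the weights $1/|\wO(K)|$, which are
  bounded below.
\end{proof}

If $1\ne g\in\wO(K)$ then Lemma~\ref{lem:short} applies to $g-1$. So
$\wO(K)=1$ for almost all $K$, and \eqref{eq:mass} gives
\begin{equation}\label{eq:Mj}
  |\cK_d|\sim\mu_8(d),\qquad \dim M_j\sim\binom{17}{j}\mu_8(d).
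\end{equation}

\begin{lemma}\label{lem:euler}
  $\chi(X)=-\mu_9(d)+O(d^{17/2+\varepsilon})$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
  By Brown's formula \cite{Bro}, $\chi(X)$ is the sum of
  $\chi_{\rm orb}(C(g))$ over the conjugacy classes of elements
  $g\in\wO(N)$ of finite order, where $C(g)$ is the centralizer. The term
  $g=1$ is given by \eqref{eq:mass}.

  Let $g$ have order $m>1$; this order is bounded. Put $L=N^g$ and
  $S=L^\perp$. The projection $N^*\to S^*$ is onto, so $g$ acts trivially
  on $A_S$. Also $1+g+\dots+g^{m-1}=0$ on $S$, so $mA_S=0$. Hence the pair
  $(S,g|_S)$ belongs to a finite list independent of $d$.

  The index of $S\oplus L$ in $N$ is bounded. So $L$ has rank at most $18$,
  its determinant is $O(d)$ and takes $O(1)$ values, and $A_L$ has a
  cyclic subgroup of bounded index. The groups $O(A_L)$ and $O(A_N)$ have
  order $O(d^\varepsilon)$. Thus there are $O(d^\varepsilon)$ conjugacy
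  classes with given $(S,g|_S)$ and $L$. The group $C(g)$ contains
  $C_{\wO(S)}(g|_S)\times\wO(L)$ with finite index, so
  $|\chi_{\rm orb}(C(g))|=O(d^\varepsilon|\chi_{\rm orb}(O(L))|)$.

  The lattice $L$ is definite or hyperbolic and lies in one of
  $O(d^\varepsilon)$ genera. If its rank is $r\ge3$, the sum of
  $|\chi_{\rm orb}(O(L))|$ over a genus is bounded by a constant times the
  mass, which is $O(|\det L|^{(r-1)/2+\varepsilon})$ by the mass formula.
  For $r\le2$ there are $O(d)$ lattices by reduction theory, each
  contributing $O(1)$.
\end{proof}

\begin{proposition}\label{prop:middle}
  One has $\dim H^9_c(X)\sim\mu_9(d)$, and $\dim H^k_c(X)=o(d^9)$ for
  $k\ne9$.
\end{proposition}

\begin{proof}
  Let $X'\to X$ be the cover defined by the elements of $\wO(N)$ which are
  trivial modulo $3$ and preserve the positive cone. It is an orientable
  manifold, and the degree is bounded. If an element $g\ne1$ of this group
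  moves $z$ by at most $R$, then $g-1\colon N^*\to N$ has norm at most
  $e^R+1$ for $|\cdot|_z$. By Lemmas~\ref{lem:short} and~\ref{lem:mean},
  such points make up a vanishing proportion of $X'$. That is, the
  manifolds $X'$ converge to $\cH^{18}$ in the sense of Benjamini and
  Schramm.

  By \cite{ABBG}, the ratios $b_k/\mathrm{vol}$ converge along every
  Benjamini--Schramm convergent sequence of hyperbolic manifolds of finite
  volume and dimension $\ne3$. Comparing with a tower of compact
  manifolds, the limit here is the $L^2$-Betti number of $\cH^{18}$, which
  is zero for $k\ne9$. So $\dim H_c^k(X)\le b_{18-k}(X')=o(d^9)$ for
  $k\ne9$. The number of cusps is at most $b_{17}(X')+1$, so
  $\chi(\partial X)=o(d^9)$. Now apply Lemma~\ref{lem:euler}.
\end{proof}

\section{Harmonic forms outside of the middle degree}\label{sec:harmonic}

From now on $d$ is squarefree. Let $1\le j\le8$, $a=9-j$, and let $k$ be
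$j$ or $18-j$.

The space of $L^2$ harmonic $k$-forms on $X$ is $H^k(X)$ for $k\le8$ and
$H^k_c(X)$ for $k\ge10$ \cite{Zuc, MP}. It decomposes according to
irreducible representations $\pi$ in the discrete spectrum of $O(V)$. We
say that these $\pi$ \emph{occur in degree $k$}. Such a $\pi$ has an
$\wO(\widehat N)$-fixed vector, and $\pi_\infty$ is a cohomological
representation containing the $O(18)\times O(1)$-type
$\Lambda^k\boxtimes\sgn^k$. Since $O(V)=\SO(V)\times\{\pm1\}$, we may also
view $\pi$ as a representation of $\SO(V)$. This group is split at every
prime, because $N_p=U^9\oplus\la-2d\ra$. We fix a finite set $S$ of places
containing $\infty$ and the primes dividing $2d$.

\subsection*{Arthur parameters}
For $p\mid d$ the group $\wO(N_p)\cap\SO$ is the paramodular group of level
$p$. For tempered representations the next lemma belongs to the
paramodular theory of \cite{RS, Lac}. We include a proof.

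\begin{lemma}\label{lem:para}
  If an irreducible representation of $\SO(V)(\bQ_p)$ has a vector fixed
  by $\wO(N_p)\cap\SO$, then its Langlands parameter is trivial on inertia
  and its monodromy operator has rank at most $1$.
\end{lemma}

\begin{proof}
  We may assume that $p\mid d$. The lattice $N_p$ is maximal, so the
  Iwasawa decomposition holds for $\SO(N_p)$. By the Langlands
  classification, our representation is a constituent of a representation
  induced from essentially discrete series $\delta_i$ of general linear
  groups and a discrete series $\tau$ of some $\SO_{2m+1}$. Its parameter
  is the sum of those of $\tau$, the $\delta_i$ and their duals. By the
  Iwasawa decomposition each $\delta_i$ is spherical, hence is an
  unramified character of $\GL_1$, and $\tau$ has a paramodular vector.

  Let $m\ge1$. As $\tau$ has an Iwahori fixed vector, its parameter is a
  sum of distinct terms $\eta\otimes S_{2b}$. Here $\eta$ is unramified,
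  $\eta^2=1$, and $S_n$ is the $n$-dimensional irreducible representation
  of $\SL_2$. The Jacquet module of $\tau$ for the Levi subgroup $\GL_m$
  has a spherical constituent. So the Jacquet module for the torus
  contains a character $\chi_1\otimes\dots\otimes\chi_m$ with exponents
  $e_1\le\dots\le e_m$ in $\frac12+\bZ$. Casselman's criterion gives
  $e_1>0$.

  Suppose $e_m>\frac12$. Then the representations of $\SO_3$ and $\GL_2$
  induced from $\chi_m$ and from $\chi_i\otimes\chi_m^{-1}$ are
  irreducible. So
  $\chi_m^{-1}\otimes\chi_1\otimes\dots\otimes\chi_{m-1}$ occurs too,
  contrary to Casselman's criterion. Thus all the terms are
  $\eta\otimes S_2$, and $m\le2$. For $m=2$ the representation is of type
  Va, which has no paramodular vector of level $p$
  \cite[Table A.15]{RS}. So $m\le1$.
\end{proof}

We use the following results.

\smallskip
(A) \cite{Art, Tai}. A discrete automorphic representation $\pi$ of
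$\SO(V)$ with cohomological $\pi_\infty$ lies in the packet of a parameter
$\psi=\boxplus\,\pi_i[d_i]$. The $\pi_i$ are self-dual cuspidal
representations of $\GL_{n_i}$ with $\sum n_id_i=18$, each $\pi_i[d_i]$ is
symplectic, and the packet at infinity is that of Adams and Johnson. Up to
twist the $\pi_i$ are regular algebraic, so they are tempered \cite{Car}.

(B) \cite{Moe, HLLZ}. If $\pi_p$ lies in the packet of $\psi_p$, then the
Langlands parameters of $\pi_p$ and of $\psi_p$ have the same semisimple
part, and the monodromy operator of the second lies in the orbit closure
of that of the first.

(C) \cite[Thm.~F]{CL}. The only algebraic cuspidal representations of
$\mathrm{PGL}_n$ over $\bQ$ of level one and motivic weight at most $16$
are $1$, $\Delta_{11}$ and $\Delta_{15}$. The last two are generated by the
cusp forms of weights $12$ and $16$.

\begin{proposition}\label{prop:param}
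  If $\pi$ occurs in degree $j$ or $18-j$ then $\psi=1[2a]\boxplus\psi_0$.
  Each term of $\psi_0$ with $d_i>1$ is one of $\Delta_{15}[3]$,
  $\Delta_{11}[3]$, $\Delta_{11}[5]$, $\Delta_{11}[7]$. Moreover:
  \begin{enumerate}
  \item At each prime, the exponents of the semisimple part of $\psi_0$
    are integers or $\pm\frac12$.
  \item The standard $L$-function is
    \[
      L^S(s,\pi)=Z(s)\,\zeta^S(s-a+\tfrac12)\,\zeta^S(s-a+\tfrac32)
      \cdots\zeta^S(s+a-\tfrac12),
    \]
    where $Z(s)=L^S(s,\psi_0)$ is entire and is nonzero at
    $s=\frac32,\frac52,\frac72,\dots$
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $r_{i,p}$ be the rank of the monodromy operator of $\pi_{i,p}$. By
  Lemma~\ref{lem:para} and (B), $\psi_p$ is trivial on inertia and
  $\sum_id_ir_{i,p}\le1$. So $\pi_i$ has level one whenever $d_i>1$. The
  infinitesimal character of $\psi$ is $\pm\frac12,\dots,\pm\frac{17}2$.
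  So if $d_i>1$ then $\pi_i$ has motivic weight at most $18-d_i\le16$, and
  (C) applies.

  Since the infinitesimal character is regular, $\psi_\infty$ has at most
  one term of the form $(\text{character})\otimes S_{2b}$; put $b=0$ if
  there is none. Its packet is cohomologically induced from a product of
  unitary groups and $\SO(1,2b)$. The unitary groups are compact because
  $V$ has signature $(1,18)$. So the cohomology can only be in the degrees
  $9\pm b$, and $b=a$. The term in question comes from a $\pi_i$ with
  $d_i=2a>1$ and odd $n_i$, so $\pi_i=1$. The other terms with $d_i>1$
  are symplectic with odd $d_i$, and are as listed. Part (1) follows.

  The factors of $Z$ with $d_i=1$ are convergent Euler products for
  $\operatorname{Re}s>1$. At the points in (2), the other factors are
  products of values $L^S(s',\Delta_w)$ with $s'\in\frac12+\bZ$,
  $s'\ge-\frac32$. The cusp forms of weights $12$ and $16$ are positive on
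  the imaginary axis, so their Mellin transforms have no real zeros. The
  gamma factor $\Gamma(s'+\frac w2)$ is finite, and so are the omitted
  Euler factors, since $s'\ne0$. Hence these values are nonzero.
\end{proof}

\subsection*{Theta lifts}
We normalize theta lifts so that the orthogonal group acts linearly on
Schwartz functions. We need one more result.

\smallskip
(D) \cite[Thm.~1.1]{GJS}. Let $\pi$ be a cuspidal representation of an
orthogonal group in $m$ variables, and let $2j<m-1$. Suppose that
$L^S(s,\pi)$ has a pole at $s=\frac m2-j$ and is holomorphic to the right
of it. Then there is a finite set of places $\Sigma$, of even cardinality,
such that $\pi\otimes\prod_{v\in\Sigma}\det_v$ has a nonzero theta lift to
$\Mp_{2j}$.

\begin{lemma}\label{lem:sign}
  In (D), suppose that the group is $O(L_\bQ)$, where $L=N$ or $K_d$, and
  that $\pi$ has an $\wO(\widehat L)$-fixed vector. Then $\Sigma$ is empty.
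\end{lemma}

\begin{proof}
  The lattice $L_p$ contains $U^n$, where $n=\frac{m-1}2>j$. Given $j$
  vectors in $L_p\otimes\bQ$, the vectors of $U^n$ orthogonal to them form
  a primitive submodule of rank greater than $n$. Its reduction modulo $p$
  is not totally singular, so it contains a vector $\alpha$ with
  $\alpha^2/2\in\bZ_p^\times$. The reflection in $\alpha$ lies in
  $\wO(L_p)$ and fixes the given vectors.

  Hence a Schwartz function on $(L_p\otimes\bQ)^j$ on which $\wO(L_p)$ acts
  by $\det$ is zero. So $\pi_p\otimes\det$ is not a quotient of the Weil
  representation, and $p\notin\Sigma$. Thus $\Sigma\subset\{\infty\}$, and
  $\Sigma$ is empty by parity.
\end{proof}

\begin{proposition}\label{prop:cusp}
  A cuspidal representation can occur only in the degrees $8$ and $9$.
\end{proposition}

\begin{proof}
  The degrees $0$ and $18$ are trivial. Let a cuspidal $\pi$ occur in
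  degree $k\in\{j,18-j\}$. By Proposition~\ref{prop:param}, the rightmost
  pole of $L^S(s,\pi)$ is at $a+\frac12=\frac{19}2-j$. By
  Lemma~\ref{lem:sign}, $\pi$ itself has a nonzero lift $\sigma$ to
  $\Mp_{2j}$.

  The representation $\Lambda^k$ of $O(18)$ occurs in the Weil
  representation for $\Mp_{2r}$ only if $k\le r$ \cite{KV}. So $k=j$, and
  $\pi$ does not lift to any smaller metaplectic group.

  The $\SO(18)$-types of $\pi_\infty$ have highest weights
  $(b,1^{j-1},0,\dots,0)$ with $b\ge1$, each occurring once \cite{VZ}. So
  $\Lambda^j\boxtimes\sgn^j$ is a type of minimal degree in the sense of
  Howe, and it must occur in the space of joint harmonics \cite{How}. For
  $e\in\{0,1\}$, the type $\Lambda^j\boxtimes\sgn^e$ occurs in the joint
  harmonics for $\Mp_{2r}$ only if $j+e\le r$. So $j$ is even.

  It remains to exclude $j=2,4,6$. As a first occurrence, $\sigma$ is
  cuspidal. It is irreducible, and its lift back to $O(V)$ is $\pi$
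  \cite{JS}. By Rallis's tower property the constant terms of this lift
  span the lift of $\sigma$ to $O(V')$. So the latter lift is zero.

  We get a contradiction from the Rallis inner product formula for the
  anisotropic space $V'$, see \cite[\S11]{GQT}. It expresses the inner
  products of lifts as a nonzero constant times $Z(\frac{17}2-j)$ times
  finitely many local zeta integrals. The value of $Z$ is nonzero by
  Proposition~\ref{prop:param}. It suffices to show that each local
  integral can be made nonzero.

  The representation $\pi_\infty$ corresponds to the scalar holomorphic
  discrete series of weight $\frac{19}2$, for a suitable sign of the
  additive character \cite{Li, BMM}. So this is $\sigma_\infty$. It is a
  direct summand of the Weil representation for the compact group
  $O(17)$, where it corresponds to $\Lambda^j$ \cite{KV}. The local
  integral pairs matrix coefficients of $\sigma_\infty$ with those of this
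  Weil representation, so it is nonzero by Schur orthogonality.

  At a prime $p$ the integral is nonzero if $\sigma_p$ has a nonzero lift
  to $V'_p$ \cite[\S11]{GQT}. This space has Witt index $8$, so for $j\le4$
  we are in the stable range and the lift is nonzero. Let $j=6$, and
  suppose that the lift is zero. Then $\sigma_p$ first occurs in this Witt
  tower in dimension $19$. By the conservation relation \cite{SZ}, it
  first occurs in the other tower in dimension $4j+4-19=9$. Kudla's
  theorem on cuspidal supports \cite{Kud} then shows that $\sigma_p$ has an
  exponent $\pm(6-\frac92)=\pm\frac32$. But by the same theorem applied to
  $\pi_p$, the exponents of $\sigma_p$ are those of $\psi_0$. This
  contradicts Proposition~\ref{prop:param}(1).
\end{proof}

\subsection*{Constant terms}
Use the upper half-space coordinates $(x,y)\in K_\bR\times\bR_{>0}$ at a
cusp. The constant term of an $L^2$ harmonic form is closed, coclosed,
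square integrable and independent of $x$. A constant $q$-form on $K_\bR$
has pointwise norm $cy^q$, so it is square integrable exactly when
$q\le8$. It follows that in degree $j$ the constant term is a constant
$j$-form on $K_\bR$, equal to the restriction of the class to $\partial X$.
Applying the Hodge star, in degree $18-j$ it is a power of $y$ times
$dy\wedge\beta$, where $\beta$ is a constant $(17-j)$-form.

Suppose that the harmonic forms belonging to $\pi$ have a nonzero constant
term. It generates automorphic representations $\pi'$ of $O(V')$ with an
$\wO(\widehat K_d)$-fixed vector, and $\pi'_\infty$ is $\Lambda^j$ or
$\Lambda^{17-j}$ respectively. The factor $\GL_1$ of the Levi subgroup acts
by an everywhere unramified character, hence by a power of the norm. The
growth $y^j$ shows that its normalized exponent is
$j-\frac{17}2=\frac12-a$. So for $p\notin S$ the Satake parameter of
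$\pi'_p$ is obtained from that of $\pi_p$ by deleting $p^{\pm(a-1/2)}$. In
other words,
\begin{equation}\label{eq:satake}
  \pi' \text{ has the Satake parameters of } 1[2a-2]\boxplus\psi_0 .
\end{equation}

\begin{proposition}\label{prop:main}
  The map $H^j(X)\to H^j(\partial X)$ is injective for $j\le7$, and
  $H^k_c(X)=0$ for $k\ge10$.
\end{proposition}

\begin{proof}
  The kernel of the restriction consists of cusp forms, so the first claim
  follows from Proposition~\ref{prop:cusp}. The group $H^{18}_c(X)$ is zero
  because $\wO(N)$ contains reflections. Let $k=18-j$ with $1\le j\le8$. By
  Proposition~\ref{prop:cusp} it suffices to show that the constant terms
  vanish.

  If $j$ is even then $\beta$ has odd degree. It is invariant under $-1$,
  so it is zero. If $j$ is odd then $a\ge2$. By \eqref{eq:satake} and
  Proposition~\ref{prop:param}, the rightmost pole of $L^S(s,\pi')$ is at
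  $a-\frac12=\frac{17}2-j$. The representation $\pi'$ is cuspidal since
  $V'$ is anisotropic. By Lemma~\ref{lem:sign} it lifts to $\Mp_{2j}$. This
  is impossible, because $\pi'_\infty=\Lambda^{17-j}$ and $17-j>j$.
\end{proof}

\begin{lemma}\label{lem:few}
  For $j=2,4,6$ one has $\dim H^j(X)=o(\mu_8(d))$.
\end{lemma}

\begin{proof}
  Let $\lambda(\ell)\in[-2,2]$ be the trace of the Satake parameter of
  $\Delta_{11}$ at $\ell$. By the Sato--Tate law, for large $d$ there is a
  prime $\ell\nmid2d$ between $d^{1/64}$ and $2d^{1/64}$ with
  $|\lambda(\ell)|\ge\frac12$. Let $T_\ell$ be the Kneser $\ell$-neighbor
  operator on $M_j$. It is self-adjoint and has degree
  $D=(\ell^{16}-1)/(\ell-1)$. On a representation with Satake parameter
  $c$ its eigenvalue is $\ell^{15/2}\tr c$.

  By Proposition~\ref{prop:main}, $H^j(X)$ embeds in $M_j$, and its image
  has the parameters \eqref{eq:satake}. The term $1[2a-2]$ contributes
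  $(1+o(1))\ell^{a-3/2}$ to $\tr c$, where $a\ge3$. As $\psi_0$ has
  dimension $2j\le12$, it contributes $O(\ell)$, unless $j=6$ and it
  contains $\Delta_{11}[5]$. In that case
  $\tr c=\lambda(\ell)\ell^2+O(\ell^{3/2})$. So for large $d$ all
  eigenvalues of $T_\ell$ on $H^j(X)$ have absolute value at least
  $\frac12\ell^9$.

  On the other hand, $\tr T_\ell^2$ is a sum over $K\in\cK_d$ and over the
  paths of two neighbor steps from $K$ to a lattice $gK$, where
  $g\in O(V')(\bQ)$ respects the identification of the discriminant
  groups. Each pair consisting of a path and such a $g$ contributes
  $\tr(g|\Lambda^j)/|\wO(K)|$. If only $g=1$ occurs then $K$ contributes
  $\binom{17}jD$. Otherwise it contributes $O(D^2)$, and
  Lemma~\ref{lem:short} applied to $\ell^2(g-1)$ gives a vector in $K$ of
  length $O(\ell)$. By Lemma~\ref{lem:mean},
  \[
    \tr T_\ell^2=O\big((\ell^{15}+\ell^{47}d^{-1/2})\,\mu_8(d)\big)
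    =O\big(\ell^{15}\mu_8(d)\big).
  \]
  Hence $\dim H^j(X)=O(\ell^{-3}\mu_8(d))$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:vanishing}]
  By Proposition~\ref{prop:main} and the exact sequence of the pair
  $(X,\partial X)$, for $1\le k\le7$ one has
  \begin{equation}\label{eq:coker}
    H^k_c(X)=H^{k-1}(\partial X)/H^{k-1}(X).
  \end{equation}
  By \eqref{eq:boundary} this is zero for $k=2,4,6$, and also $H^1(X)=0$.
  Finally $H_c^k(X)=0$ for $k\ge10$. So in \eqref{eq:t} only
  $k=3,5,7,8,9$ remain.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:growth}]
  Part (1) follows from \eqref{eq:t} and Proposition~\ref{prop:middle}.
  For $j=2,4,6$, \eqref{eq:t} and \eqref{eq:coker} give
  $t_{36-j}(d)=\dim M_j-\dim H^j(X)$. So part (2) follows from
  \eqref{eq:Mj} and Lemma~\ref{lem:few}. For arbitrary $d$, the orbifold
  $X$ is one of the $X_e$, and the last claim follows from
  Propositions~\ref{prop:complex} and~\ref{prop:middle}.
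\end{proof}

\section{Applications to automorphism groups of the mirror K3 surfaces}
\label{sec:aut}

\begin{proof}[Proof of Thm.~\ref{thm:mirror}]
  Let $\Gamma\subset O^+(N)$ be the subgroup acting on $A_N$ by $\pm1$,
  and let $P\subset\cH(N)$ be defined by the nef cone of $Y$. Then $P$ is
  a chamber for the group $W_2\subset\Gamma$ generated by the
  $(-2)$-reflections. The transcendental lattice of $Y$ has rank $3$, so
  its only Hodge isometries are $\pm1$. By the Torelli theorem, $\Aut Y$
  maps onto the stabilizer of $P$ in $\Gamma$, with finite kernel. Hence
  $X=\Gamma\backslash\cH(N)=P/\Aut Y$.

  The cusps of $X$ are the orbits of nef rational isotropic rays, that is,
  of elliptic fibrations $f$. The cross section at $f$ is the quotient by
  $\Aut(Y,f)$ of the intersection of $P$ with a small horosphere. Both $P$
  and this intersection are convex, and the actions are proper. So
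  $\rho_k$ is the map $H_k(\partial X)\to H_k(X)$.

  Now (1) is the homology sequence of the pair $(X,\partial X)$ together
  with Proposition~\ref{prop:complex}, and (2) is dual to
  Proposition~\ref{prop:main}. The vanishing in (3) follows from (2) and
  \eqref{eq:boundary}. Finally, $\dim H_9(X)$ differs from
  $\dim H^9_c(X)$ by $O(|\cK_d|)=O(d^8)$, so Proposition~\ref{prop:middle}
  gives its growth.
\end{proof}

In particular, by \eqref{eq:Mj}, for $k=10,12,14,16$ the $k$-th Betti
number of $\Aut Y$ is asymptotic to $\binom{17}k\mu_8(d)$, and all of this
homology comes from the Mordell--Weil groups. For $k=2,4,6$ the homology
also comes from these groups, but by Lemma~\ref{lem:few} the kernel of
$\rho_k$ takes up almost all of its source. These relations between the
elliptic fibrations of $Y$ are the top weight classes of $F_{2d}$ in the
degrees $34$, $32$ and $30$.

\end{document}
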